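\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Rk}{\mathrel{R_k}}
\newcommand{\Rks}{\mathrel{R_k^*}}

\title{Hierarchical Information by Counting Players}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Distributed winning strategies can be synthesised for games in which the
information sets of the players are nested at every history, even if their
order changes during the play. We give a short proof of this theorem of
Berwanger, Mathew, and van den Bogaard. It rests on the observation that the
relations ``at least $k$ players cannot tell the two histories apart'' form a
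fixed hierarchy. With a bounded delay, the same relations also handle games in
which the information sets are only nested infinitely often. This reproves the
corresponding theorem of the same authors and, as they conjectured, removes its
assumption that the winning condition is observable.
\end{abstract}

\section{Introduction}

The synthesis of a reactive system can be viewed as the search for a winning
strategy in an infinite game against Nature. For a single, perfectly informed
player, the problem was solved by \citet{BL69}. For a team of players who
receive different observations it is undecidable, but it becomes solvable when
the players form a chain in which each one sees everything that the next one
sees \citep{PR79,PR90,KV01}.

\citet*{BMV18} showed that the order of the chain need not be fixed. Their main
theorem concerns \emph{dynamic} hierarchical information, where the information
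sets at each history are nested in an order that may depend on the history. The
proof introduces one shadow player for each rank in the hierarchy and gives him
the observations of whoever currently holds that rank. A shadow can then miss
information when one player overtakes another, so such crossings are first
removed by inserting half-steps with lookahead signals. Further reductions lead
to hierarchical observation and to the tree-automata method for pipelines. A
second theorem concerns \emph{recurring} hierarchical information, where nested
information sets are only required infinitely often along each play. It has a
separate proof, through the epistemic unfolding of \citet{BKP11}, and it assumes
an observable winning condition. The authors conjecture that this assumption
can be dropped.

In this paper we prove both theorems, and the conjecture, by one argument. We
keep the idea of shadow players, but we define their information by counting:
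shadow~$k$ confuses two histories if at least $k$ actual players confuse them.
The definition does not mention who these players are, so crossings play no
role and the game graph is left as it is. Under dynamic hierarchical
information, the relations so defined are equivalences, and shadow~$k$ only
needs to observe the set of positions that he considers possible. Under
recurring hierarchical information, they are transitive up to a bounded delay,
which is enough. We use only classical facts about word automata and games with
perfect information; the case of a fixed chain is proved here as well. The main
theorem is reached in Section~\ref{sec:dynamic}, and
Section~\ref{sec:recurring} treats the recurring case.

Several ingredients have precedents. Our treatment of fixed chains recasts the
process elimination of \citet{PR90} and \citet{KV01}, by spelling out the
familiar positional-strategy argument for the simulation theorem of
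\citet{MS95}. Sets of possible positions go back to \citet{Reif84}.
\citet{BD20} show that every regular indistinguishability relation of bounded
branching comes from a finite-state observation function; in our case, such a
function can be written down directly. Letting a less informed agent announce a
table of actions is the device of prescriptions in decentralised control
\citep{NMT13}. Lemma~\ref{lem:delay} is in the spirit of the comparison between
recurring mutual and common knowledge by \citet{BM17}. A delayed hierarchy also
appears in the work of \citet{BBF26} on two processes with lossy links, where
parity conditions are handled by a different method, the retractions of
\citet{BMR16}. We are not aware of an earlier use of the counting relations for
this problem, nor of an earlier proof of the conjecture.

\section{Preliminaries}

\subsection{Games}

We work in the model of \citet{BMV18}. Each player $i\in\{1,\dots,n\}$ has
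finite nonempty sets $A^i$ of actions and $B^i$ of observations, and
$A=A^1\times\dots\times A^n$. A \emph{game graph} $G$ has a finite set $V$ of
positions, an initial position $v_0$, observation functions
$\beta^i\colon V\to B^i$, and a set $E\subseteq V\times A\times V$ of moves,
with at least one move for each position and action profile.

A \emph{play} is an infinite sequence $v_0v_1\dots$ of positions in which
consecutive ones are joined by a move. Its finite nonempty prefixes are
\emph{histories}, and $H$ is the set of all histories. For $\pi=v_0\dots v_t$,
put $\beta^i(\pi)=\beta^i(v_1)\dots\beta^i(v_t)$, and write $\pi\sim^i\pi'$ if
$\beta^i(\pi)=\beta^i(\pi')$. The $\sim^i$-class $P^i(\pi)$ of $\pi$ is an
\emph{information set} of player~$i$.

A \emph{strategy} for player $i$ is a function $s^i\colon H\to A^i$ that is
constant on his information sets. It is \emph{finite-state} if a finite
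automaton with output computes $s^i(\pi)$ from $\beta^i(\pi)$. A play
\emph{follows} the profile $s=(s^1,\dots,s^n)$ if
$(v_t,s(v_0\dots v_t),v_{t+1})\in E$ for all~$t$. A \emph{game} is a game graph
together with an $\omega$-regular set $W\subseteq V^\omega$, given by an
automaton; no observability assumption is made on~$W$. A profile is
\emph{winning} if all plays that follow it lie in~$W$.

The synthesis problem for a class of games is \emph{finite-state solvable} if
there is an algorithm that decides whether a given game of the class has a
winning profile and, whenever it has one, constructs a winning profile of
finite-state strategies.

\subsection{Automata and signals}\label{sec:automata}

We rely on three classical facts; see \citet{GTW02} for an exposition.
\begin{itemize}
\item[(A)] Regular and $\omega$-regular languages are effectively closed under
Boolean operations and projection. For each $\omega$-regular language, one can
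construct a deterministic parity automaton \citep{Buchi62,McN66}.
\item[(B)] In a two-player parity game with finitely many priorities, on a
possibly infinite graph, a player who wins from a position can do so with a
positional strategy \citep{EJ91,Zie98}.
\item[(C)] Given an $\omega$-regular $L\subseteq(X\times Y)^\omega$, it is
decidable whether some $f\colon X^+\to Y$ satisfies
$(x_t,f(x_0\dots x_t))_{t\ge0}\in L$ for all $x_0x_1\dots\in X^\omega$. If so, a
finite-state such $f$ can be constructed \citep{BL69}.
\end{itemize}

A relation on $H$ is \emph{regular} if it relates only histories of equal length
and is a regular language over $V\times V$. The relations $\sim^i$ are regular.
A \emph{regular signal} is a function from $H$ to a finite set such that every
value has a regular preimage. By~(A), whatever is defined from regular relations
and signals by Boolean connectives and quantifiers over histories of the same
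length is again regular, effectively.

A strategy $s^i$ that is a regular signal is finite-state. Indeed, the languages
$\{\beta^i(\pi)\mid s^i(\pi)=a\}$, for $a\in A^i$, are regular and pairwise
disjoint, so a product of automata for them implements~$s^i$.

\section{Fixed Hierarchies}

\subsection{Chains of agents}

We begin with the classical case. A \emph{chain problem} for $m\ge1$ agents is
an $\omega$-regular language $L\subseteq(X\times Y)^\omega$, where
$X=X^1\times\dots\times X^m$ and $Y=Y^1\times\dots\times Y^m$ are products of
finite nonempty sets. Agent $k$ sees the first $k$ components $x^{\le k}$ of
each input $x\in X$. A tuple $f$ of functions
$f^k\colon(X^1\times\dots\times X^k)^+\to Y^k$ \emph{generates} the words
$(x_t,y_t)_{t\ge0}$ with $y_t^k=f^k(x_0^{\le k}\dots x_t^{\le k})$ for all $t$
and~$k$. It is a \emph{solution} if all these words lie in~$L$.

\begin{theorem}[\citealp{PR90,KV01}]\label{thm:chain}
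It is decidable whether a chain problem has a solution. If it has one, a
finite-state solution can be constructed.
\end{theorem}

\begin{proof}
For $m=1$, this is (C). For $m>1$, we eliminate the last agent. Write inputs as
$(\bar x,z)$ with $\bar x\in\bar X=X^1\times\dots\times X^{m-1}$ and $z\in X^m$,
and outputs as $(\bar y,b)$ with $b\in Y^m$. Take a deterministic parity
automaton for $L$, with states $Q$, initial state $q_0$, and transition
function~$\delta$. In the new problem, agent $m-1$ additionally outputs a table
$g\colon Q\times X^m\to Y^m$. A word $(\bar x_t,\bar y_t,g_t)_{t\ge0}$ belongs
to the new language $L'$ if, for all $z_0z_1\dots\in(X^m)^\omega$, the run given
by
\[
 q_{t+1}=\delta\bigl(q_t,(\bar x_t,z_t),(\bar y_t,g_t(q_t,z_t))\bigr)
\]
is accepting. By (A), the language $L'$ is effectively $\omega$-regular.

A solution of $L'$ yields one of $L$. Agent $m$ sees the whole input, so he can
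compute $\bar y_t$, $g_t$, and $q_t$, and output $g_t(q_t,z_t)$. This
construction preserves finite memory.

Conversely, let $f$ solve $L$, and consider the following parity game starting
at $(\varepsilon,q_0)$. From $(u,q)\in\bar X^*\times Q$, Nature picks an input
$(\bar x,z)$ and moves to $(u\bar x,q,z)$. Agent $m$ then picks $b\in Y^m$ and
moves to $(u\bar x,\delta(q,(\bar x,z),(\bar y,b)))$, where $\bar y$ is the
output of $f^1,\dots,f^{m-1}$ after the inputs $u\bar x$. Each position has the
priority of its automaton state. Agent $m$ wins by playing $f^m$, so by (B) he
also wins with a positional strategy $h(u,q,z)$. Agent $m-1$ sees $u$, and we
let him output the table $h(u,\cdot,\cdot)$. Together with
$f^1,\dots,f^{m-1}$, this solves $L'$, because every run in the definition of
$L'$ then comes from a play that follows~$h$.
\end{proof}

\subsection{Delegating to shadows}

A chain of agents can play a game on behalf of the actual players if each
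information set of a player agrees with one of some agent, up to a finite tag.

\begin{definition}
A \emph{shadow hierarchy} for $G$ consists of regular equivalence relations
${\approx_1}\supseteq\dots\supseteq{\approx_n}$ on $H$ and a regular signal
$\tau\colon H\to C$, the \emph{tag}, with the following properties.
\begin{itemize}
\item[(S1)] For all $k$ and all histories $\pi,\pi'$ with successors
$\pi v,\pi'v'\in H$,
\[
 \pi v\approx_k\pi'v'\ \Longrightarrow\ \pi\approx_k\pi',
 \quad\text{and the converse holds if }\tau(\pi v)=\tau(\pi'v').
\]
\item[(S2)] For each player $i$ and history $\pi$, there is a $k$ such that, for
all $\pi'\in H$,
\[
 \pi\sim^i\pi'\ \Longrightarrow\ \pi\approx_k\pi',
 \quad\text{and the converse holds if }\tau(\pi)=\tau(\pi').
\]
In this case we say that $k$ \emph{covers} player $i$ at $\pi$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:shadow}
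Synthesis is finite-state solvable for games given with a shadow hierarchy.
\end{proposition}

\begin{proof}
We construct an equivalent chain problem for $n$ agents.

\emph{Inputs.} Let $X^k$ be the power set of $C$, and consider the regular
signals
\[
 \kappa_k(\pi)=\{\tau(\rho)\mid\rho\approx_k\pi\}.
\]
Let $o_k(\pi)$ be the sequence of values of $(\kappa_1,\dots,\kappa_k)$ at the
nonempty prefixes of~$\pi$. We claim that
\begin{equation}\label{eq:obs}
 \pi\approx_k\pi'\iff o_k(\pi)=o_k(\pi').
\end{equation}
The forward implication follows from (S1) and the nesting of the relations. For
the converse, we use induction on the common length; the case $\pi=\pi'=v_0$ is
trivial. If $o_k(\pi v)=o_k(\pi'v')$, then $\pi\approx_k\pi'$ by induction.
Moreover, $\tau(\pi'v')\in\kappa_k(\pi'v')=\kappa_k(\pi v)$, so some history
$\rho u\approx_k\pi v$ has the same tag as $\pi'v'$. By (S1), we get
$\rho\approx_k\pi\approx_k\pi'$ and then $\rho u\approx_k\pi'v'$. Hence
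$\pi v\approx_k\pi'v'$.

\emph{Outputs.} Fix a linear order on $\{1,\dots,n\}\times C$. The
\emph{address} $\alpha^i(\pi)$ is the least pair $(k,\tau(\rho))$ such that
$\rho\sim^i\pi$ and $k$ covers player $i$ at~$\rho$. It exists by (S2), it is a
regular signal, and it depends only on $P^i(\pi)$. If $\alpha^i(\pi)=(k,c)$,
then
\begin{equation}\label{eq:address}
 \pi\sim^i\pi'\iff \alpha^i(\pi')=(k,c)\ \text{ and }\ \pi\approx_k\pi'.
\end{equation}
To see this, let $\rho$ and $\rho'$ witness the addresses of $\pi$ and $\pi'$.
If $\pi\sim^i\pi'$, the addresses agree, and both histories are
$\approx_k$-equivalent to $\rho$. If the right side holds, then
$\rho\approx_k\pi\approx_k\pi'\approx_k\rho'$ and $\tau(\rho)=\tau(\rho')$. So
$\rho\sim^i\rho'$, and thus $\pi\sim^i\pi'$.

Let $Y^k$ be the set of tables that assign an action in $A^i$ to each pair
$(i,c)$ of a player and a tag. With a tuple $f$ of functions for the agents, we
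associate the profile $s$ given by
\begin{equation}\label{eq:strategy}
 s^i(\pi)=f^k(o_k(\pi))(i,c),\qquad\text{where }(k,c)=\alpha^i(\pi).
\end{equation}
By \eqref{eq:obs} and \eqref{eq:address}, two histories consult the same table
entry for player $i$ if, and only if, they are $\sim^i$-equivalent. Hence each
$s^i$ is a strategy. Every strategy profile arises in this way: read
\eqref{eq:strategy} as a definition of the consulted entries, and fill in the
others arbitrarily. If $f$ is finite-state, then each $s^i$ is a regular signal
and therefore a finite-state strategy.

\emph{Specification.} Call a play $v_0v_1\dots$, with prefixes
$\pi_t=v_0\dots v_t$, \emph{compatible} with a word $(x_t,y_t)_{t\ge0}$ if, for
all $t$,
\[
 x_t=(\kappa_1(\pi_t),\dots,\kappa_n(\pi_t))
 \quad\text{and}\quad(v_t,a_t,v_{t+1})\in E,
\]
where $a_t^i=y_t^k(i,c)$ for $(k,c)=\alpha^i(\pi_t)$. Let $L$ be the set of
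words whose compatible plays all lie in~$W$. A finite automaton can check
compatibility, so $L$ is effectively $\omega$-regular by~(A). A play follows $s$
exactly if it is compatible with some word generated by~$f$. Thus $s$ is winning
if, and only if, $f$ solves $L$, and Theorem~\ref{thm:chain} applies.
\end{proof}

\section{Changing Hierarchies}\label{sec:dynamic}

We now allow the order among the players to depend on the history.

\begin{definition}
A history $\pi$ is \emph{hierarchical} if the sets $P^1(\pi),\dots,P^n(\pi)$
form a chain under inclusion. A game has \emph{dynamic hierarchical information}
if all its histories are hierarchical.
\end{definition}

\begin{theorem}[\citealp{BMV18}]\label{thm:dynamic}
Synthesis is finite-state solvable for games with dynamic hierarchical
information.
\end{theorem}

For an arbitrary game graph and $1\le k\le n$, define
\[
 \pi\Rk\pi'\quad\text{if}\quad
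 \pi\sim^i\pi'\text{ for at least $k$ players $i$}.
\]
These relations are reflexive, symmetric, and regular, and
$R_1\supseteq\dots\supseteq R_n$. From the relations $\sim^i$, they inherit the
property that
\begin{equation}\label{eq:recall}
 \pi v\Rk\pi'v'\ \Longrightarrow\ \pi\Rk\pi',
 \quad\text{and the converse holds if }v=v'.
\end{equation}

\begin{lemma}\label{lem:count}
Let $\pi$ be hierarchical, say
$P^{i_1}(\pi)\supseteq\dots\supseteq P^{i_n}(\pi)$ for an enumeration
$i_1,\dots,i_n$ of the players. Then $\{\pi'\mid\pi\Rk\pi'\}=P^{i_k}(\pi)$, and
any two members of this set are $R_k$-related.
\end{lemma}

\begin{proof}
A history lies in at least $k$ sets of a decreasing chain exactly if it lies in
the $k$-th one. Two such histories are indistinguishable to the players
$i_1,\dots,i_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dynamic}]
Take $R_k$ for $\approx_k$, and tag each history with its last position. As
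every history is hierarchical, Lemma~\ref{lem:count} shows that $R_k$ is
transitive and that each information set is a class of some~$R_k$. This gives
(S2), while (S1) is~\eqref{eq:recall}. Now apply
Proposition~\ref{prop:shadow}.
\end{proof}

\section{Interrupted Hierarchies}\label{sec:recurring}

Finally, we admit phases in which information sets are incomparable.

\begin{definition}
A game has \emph{recurring hierarchical information} if every play has
infinitely many hierarchical prefixes.
\end{definition}

\begin{theorem}\label{thm:recurring}
Synthesis is finite-state solvable for games with recurring hierarchical
information, under arbitrary $\omega$-regular winning conditions.
\end{theorem}

Let us fix such a game. For a history $\pi=v_0\dots v_t$ and $e\ge0$, write
$\pi^{-e}=v_0\dots v_{\max(t-e,0)}$. By \eqref{eq:recall}, the map
$\pi\mapsto\pi^{-e}$ preserves $R_k$, and hence also its transitive
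closure~$R_k^*$. The first lemma is the pumping argument of \citet{BMV18}.

\begin{lemma}\label{lem:gap}
One can compute a number $d$ such that, for every history $\pi$, one of
$\pi,\pi^{-1},\dots,\pi^{-d}$ is hierarchical.
\end{lemma}

\begin{proof}
The hierarchical histories form a regular set, by Section~\ref{sec:automata}.
Take a deterministic automaton for it that also stores the last position read,
and let $d$ be its number of states. Suppose that none of $\pi,\dots,\pi^{-d}$
is hierarchical. Since $v_0$ is hierarchical, these are $d+1$ distinct
histories, and two of them, $\rho$ and $\rho\sigma$, lead to the same state.
Then $\rho\sigma^\omega$ is a play with no hierarchical prefix beyond $\rho$, a
contradiction.
\end{proof}

The relations $R_k$ may now fail to be transitive, but the failure is confined
to the last $d$ rounds.

\begin{lemma}\label{lem:delay}
If $\pi\Rks\rho$, then $\pi^{-d}\Rk\rho^{-d}$.
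\end{lemma}

\begin{proof}
We view $R_k$ as an undirected graph and construct chordless paths $p_e$ from
$\pi^{-e}$ to $\rho^{-e}$, for $e=0,\dots,d$. Let $p_0$ be a shortest path from
$\pi$ to~$\rho$. The map $\sigma\mapsto\sigma^{-1}$ sends $p_e$ to a walk; let
$p_{e+1}$ be a shortest path between the ends of this walk that uses only its
vertices. As ends are mapped to ends, every inner vertex of $p_{e+1}$ is the
image of an inner vertex of~$p_e$.

If the conclusion fails, then $p_d$ has an inner vertex. Tracing it back, we
find a history $\sigma$ such that $\sigma^{-e}$ is an inner vertex of $p_e$ for
every $e\le d$. An inner vertex of a chordless path has two neighbours that are
not $R_k$-related, so it is not hierarchical, by Lemma~\ref{lem:count}. Thus
$\sigma$ contradicts Lemma~\ref{lem:gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recurring}]
For histories of equal length, define
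\[
 \pi\approx_k\rho\quad\text{if}\quad\pi^{-d}\Rks\rho^{-d}.
\]
These are nested equivalence relations, and $\approx_k$ contains~$R_k^*$. Tag
each history with the word of its last $2d+1$ positions, or of all its positions
if it has fewer, and let $C$ be the set of tags. By Lemma~\ref{lem:delay},
$\pi\approx_k\rho$ implies $\pi^{-2d}\Rk\rho^{-2d}$. With \eqref{eq:recall},
this gives:
\begin{equation}\label{eq:window}
 \text{if $\pi\approx_k\rho$ and their last $2d$ positions agree, then
 $\pi\Rk\rho$.}
\end{equation}
By Proposition~\ref{prop:shadow}, it suffices to check that we have defined a
shadow hierarchy.

\emph{Regularity.} Two vertices with the same tag on a shortest $R_k$-path are
$R_k$-related by \eqref{eq:window}, so they are consecutive. Such a path
therefore has at most $2|C|$ vertices. Hence $R_k^*$ is the $2|C|$-fold
composition of $R_k$, which is effectively regular. So is $\approx_k$, since an
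automaton for $R_k^*$ can be run $d$ letters behind the input.

\emph{Property} (S1). The implication holds because truncation preserves
$R_k^*$. Conversely, let $\pi\approx_k\pi'$ and $\tau(\pi v)=\tau(\pi'v')$. Then
$v=v'$, and $\pi\Rk\pi'$ by \eqref{eq:window}. So $\pi v\Rk\pi'v'$ by
\eqref{eq:recall}, and hence $\pi v\approx_k\pi'v'$.

\emph{Property} (S2). Given $i$ and $\pi$, Lemmas~\ref{lem:gap}
and~\ref{lem:count} provide $e\le d$ and $k$ such that $P^i(\pi^{-e})$ is the
set of histories that are $R_k$-related to $\pi^{-e}$. If $\pi\sim^i\rho$, then
$\pi^{-e}\sim^i\rho^{-e}$, so $\pi^{-e}\Rk\rho^{-e}$. As $e\le d$, it follows
that $\pi\approx_k\rho$. Conversely, let $\pi\approx_k\rho$ and
$\tau(\pi)=\tau(\rho)$. Then $\pi\Rk\rho$ by \eqref{eq:window}, so
$\pi^{-e}\Rk\rho^{-e}$, that is, $\pi^{-e}\sim^i\rho^{-e}$. The remaining
positions of $\pi$ and $\rho$ agree, and therefore $\pi\sim^i\rho$.
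\end{proof}

\section{Discussion}

The two patterns of hierarchical information are solved by the same
construction: for $d=0$, the relations and tags of Section~\ref{sec:recurring}
are those of Section~\ref{sec:dynamic}. We have not tried to optimise its
complexity, which is necessarily nonelementary when the number of players is
unbounded \citep{PR79,PR90}.

The correspondence \eqref{eq:strategy} between players and shadows depends on
the game graph alone, which is why observability of the winning condition is
never needed. This has a consequence for model checking. \citet{BMM17} transfer
decidability from games to $\mathrm{ATL}^*$ with imperfect information and
perfect recall. For structures with recurring hierarchical information, they
verify the required closure properties and identify the observability assumption
as the obstacle. With Theorem~\ref{thm:recurring}, their transfer theorem applies
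to these structures as well.

\end{document}
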